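\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ttt}{\mathbb{T}}

\begin{document}

\title{The Descent Set Polynomial at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the descent set statistics $\beta_{n}(S)$ are
equidistributed modulo $m$, with relative error at most $\exp(-n^{c})$,
for every $m \leq \exp(n^{c})$ whose prime factors avoid a small
explicit set. The modulus may be composite, a high prime power, or a
prime much larger than $n$. This follows from a bound for the descent
set polynomial $Q_{n}(t)$: in this range it is small at the primitive
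$m$th roots of unity unless $m$ divides almost every binomial
coefficient $\binom{n}{k}$. We also show that
$Q_{n}(\zeta) = o(2^{n})$ for each root of unity $\zeta$ whose order has
two distinct prime factors, and we obtain an Erd\H{o}s--Kac theorem for
the descent set statistics.
\end{abstract}

\section{Introduction}

Given a subset $S$ of $[n-1] = \{1, \ldots, n-1\}$, let $\beta_{n}(S)$
count the permutations $w$ in $\mathfrak{S}_{n}$ such that
$w_{i} > w_{i+1}$ exactly when $i \in S$. Chebikin, Ehrenborg,
Pylyavskyy and Readdy~\cite{CEPR} collected these descent set
statistics in the descent set polynomial
$$ Q_{n}(t) = \sum_{S \subseteq [n-1]} t^{\beta_{n}(S)} . $$
Its values at the $m$th roots of unity carry the same information as
the numbers
$$ a_{m,j} = |\{ S \subseteq [n-1] : \beta_{n}(S) \equiv j \bmod m \}| . $$
Thus behind the search for cyclotomic factors of $Q_{n}(t)$ lies the
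question of how the descent set statistics are distributed in residue
classes. The closest earlier results are as follows.
\begin{enumerate}[(i)]
\item
The ratio $a_{2,1}/2^{n-1}$ is a function of the number of $1$'s in the
binary expansion of~$n$, and it is $1/2$ when there are two or three of
them~\cite{CEPR}.

\item
When $n$ is $p^{r}$ or $2p^{r}$ for an odd prime $p$, every
$\beta_{n}(S)$ is $\pm 1$ modulo $p$~\cite{CEPR}.

\item
When $m$ divides $\binom{n}{k}$, adding $k$ to $S$ negates
$\beta_{n}(S)$ modulo $m$. Starting from this, Ehrenborg and
Fox~\cite{EF} found families of cyclotomic factors $\Phi_{2s}$ and
$\Phi_{4s}$, with $s$ odd, for $n$ having at most three binary $1$'s.

\item
For a prime $p$, Huang~\cite{Huang} reduced $a_{p,j}$ to a count over
the subsets of $\{k \in [n-1] : p \nmid \binom{n}{k}\}$ and evaluated it
for several families of $n$ with small digit sum in base $p$. Prime
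power moduli and a probabilistic study are proposed there as further
problems.
\end{enumerate}
All of these rest on binomial coefficients vanishing modulo the primes
in question. They say nothing about a prime $p > n$, where none vanish.

We show that for moduli up to $\exp(n^{c})$ such vanishing is the only
obstruction to equidistribution. Let $N_{m}(n)$ be the number of
$0 \leq k \leq n$ such that $m \nmid \binom{n}{k}$. For a prime $p$ this
is the product of $d+1$ over the digits $d$ of $n$ in base $p$. Our main
result, Theorem~\ref{theorem_main}, states that for each $\delta > 0$
there is a $c > 0$ such that, for large $n$,
\begin{equation}
\left| \frac{m \cdot a_{m,j}}{2^{n-1}} - 1 \right| \leq \exp(-n^{c})
\qquad \text{for all } j ,
\label{equation_main}
\end{equation}
whenever $m \leq \exp(n^{c})$ and $N_{p}(n) \geq n^{\delta}$ for every
prime $p$ dividing $m$. For small $\delta$ this condition holds for all
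primes $p > n$, and it excludes at most $n^{\varepsilon}$ primes in
total. Apart from the values of the exponents, neither the range of $m$
nor the error term can be improved, and the condition is necessary at
every odd prime.

Section~\ref{section_preliminaries} sets up the descent set statistic of
a random set. In Section~\ref{section_decoupling} we prove an inequality
which bounds exponential sums such as $Q_{n}(\zeta)$ by an expected
product of cosines. To make this product small we need two facts. In
Section~\ref{section_prime} we show that, with very high probability,
many descent set statistics along a random set are non-zero modulo a
given prime. In Section~\ref{section_distance} we show that multiplying
by a random descent set statistic tends to move a real number away from
the integers. These are combined in Section~\ref{section_roots} to bound
$Q_{n}(\zeta)$. Section~\ref{section_residues} deduces
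inequality~\eqref{equation_main} and its consequences, and the last
section lists some open problems.

\section{Preliminaries}
\label{section_preliminaries}

For $\theta$ in $\Ttt = \mathbb{R}/\mathbb{Z}$ put
$e(\theta) = \exp(2\pi i \theta)$, and let $\|\theta\|$ be the distance
from $\theta$ to the nearest integer. Let $s_{1}, s_{2}, \ldots$ be
independent and uniform in $\{0,1\}$. We call them {\em letters}, and set
$s_{0} = 0$ and $S = \{i : s_{i} = 1\}$. The letters {\em below} $y$ are
the $s_{i}$ with $i < y$, and those {\em above} $y$ have $i > y$. For
$0 \leq i < j$ define
\begin{equation}
L(i,j) = \sum (-1)^{k} \binom{j-i}{t_{1}-i,\, t_{2}-t_{1}, \ldots, j-t_{k}} ,
\label{equation_L}
\end{equation}
where the sum is over all $k \geq 0$ and all
$i < t_{1} < \cdots < t_{k} < j$ with $t_{1}, \ldots, t_{k} \in S$. Put
$L(j,j) = 1$ and $L_{j} = L(0,j)$. The integer $L(i,j)$ depends only on
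the letters strictly between $i$ and $j$, is unchanged when they are
reversed, and is distributed as $L_{j-i}$. Inclusion-exclusion gives
\begin{equation}
\beta_{n}(S \cap [n-1]) = (-1)^{s_{1} + \cdots + s_{n-1}} \cdot L_{n} .
\label{equation_sign}
\end{equation}
We use MacMahon's Multiplication Theorem~\cite[Article~159]{MacMahon} in
the following form.

\begin{lemma}
\label{lemma_flip}
Let $0 \leq y \leq j$, fix all the letters other than $s_{y}$, and put
$D = \binom{j}{y} L_{y} L(y,j)$. Then the mean of $\|L_{j}\theta\|$ is at
least $\|D\theta\|/2$ for every $\theta \in \Ttt$. In particular, if a
prime $p$ does not divide $D$, then $p \nmid L_{j}$ with probability at
least $1/2$.
\end{lemma}
\begin{proof}
If $y$ is $0$ or $j$ then $D = L_{j}$. Otherwise, by~\eqref{equation_L},
changing $s_{y}$ from $0$ to $1$ subtracts $D$ from $L_{j}$.
\end{proof}

Put $g_{0} = G_{0} = 1$, and for $j \geq 1$ put $g_{j} = -s_{j} L_{j}$ and
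$G_{j} = (1-s_{j}) L_{j}$. Grouping the terms of~\eqref{equation_L} by
$t_{k}$ shows for $j \geq 1$ that
\begin{equation}
L_{j} = \sum_{y < j} \binom{j}{y} g_{y}
\qquad \text{and} \qquad
G_{j} = \sum_{y \leq j} \binom{j}{y} g_{y} .
\label{equation_forward}
\end{equation}
Dually, fix a length $t \geq 1$. Put $h_{t} = 1$, and for $0 \leq i < t$
put $U_{i} = \binom{t}{i} L(i,t)$ and $h_{i} = -s_{i} U_{i}$. Then
$U_{0} = L_{t}$, the number $U_{i}$ depends only on the letters above
$i$, and
\begin{equation}
U_{i} = \sum_{j=i+1}^{t} \binom{j}{i} h_{j} .
\label{equation_backward}
\end{equation}
This recursion can be run in reverse over the integers.

\begin{lemma}
\label{lemma_inversion}
Let $0 \leq a \leq b < j \leq t$ and $t + a \leq 2b+1$. There are integers
$\gamma_{a}, \ldots, \gamma_{b}$, which do not depend on the letters
above $b$, such that
$$ \binom{j}{a} h_{j} = \sum_{i=a}^{b} \gamma_{i} U_{i}
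\qquad \text{and} \qquad \sum_{i=a}^{b} |\gamma_{i}| \leq 16^{t} . $$
\end{lemma}
\begin{proof}
The polynomial
$F(x) = \binom{x}{a} \binom{x-b-1}{j-b-1} \binom{t-x}{t-j}$
is integer valued, has degree $a+t-b-1 \leq b$, and vanishes at
$0, \ldots, a-1$. Hence $F(x) = \sum_{i=a}^{b} c_{i} \binom{x}{i}$, where
$c_{i} = \sum_{x=0}^{i} (-1)^{i-x} \binom{i}{x} F(x)$. For
$x = 0, \ldots, b$ we have $|F(x)| \leq 8^{t}$, so
$|c_{i}| \leq 2^{i} 8^{t}$. Among $b+1, \ldots, t$ the polynomial is
non-zero only at $j$. By~\eqref{equation_backward},
$$ \binom{j}{a} h_{j} + \sum_{i=a}^{b} F(i) h_{i}
 = \sum_{x=0}^{t} F(x) h_{x}
 = \sum_{i=a}^{b} c_{i} (U_{i} + h_{i}) . $$
Take $\gamma_{i} = c_{i}$ if $s_{i} = 0$ and $\gamma_{i} = F(i)$ if
$s_{i} = 1$.
\end{proof}

When a prime $p$ is fixed, $j^{(f)}$ denotes the digit of $j$ at place
$f$ in base $p$. Write $y \preceq j$ if $y^{(f)} \leq j^{(f)}$ for all
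$f$, and let $\tau(j) = \prod_{f} (j^{(f)}+1)$ be the number of such $y$.
By Lucas' theorem, $y \preceq j$ if and only if $p \nmid \binom{j}{y}$.
Applied to~\eqref{equation_L}, the same theorem shows that $L(i,i+j)$
modulo $p$ depends only on the letters $s_{i+y}$ with $y \preceq j$ and
$0 < y < j$. It also shows that
\begin{equation}
L_{r p^{f}} \text{ and } L_{r} \text{ have the same distribution modulo } p ;
\label{equation_dilation}
\end{equation}
compare~\cite[Proposition~5.1]{CEPR}. In particular,
$L_{p^{f}} \equiv 1 \bmod p$.

The last two lemmas of this section are standard. The first is Rankin's
trick.

\begin{lemma}
\label{lemma_Rankin}
Given $A \geq 1$ and $\varepsilon > 0$, there is a $0 < \delta < 1$ such
that for all $X \geq 2$ and $k \leq A \log_{2} X$, at most
$X^{\varepsilon}$ lists $(d_{1}, \ldots, d_{k})$ of non-negative integers
satisfy $\prod (d_{i}+1) \leq X^{\delta}$.
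\end{lemma}
\begin{proof}
For $\sigma > 1$ the number of lists is at most
$X^{\delta\sigma} (\sum_{d \geq 1} d^{-\sigma})^{k}$. Choose $\sigma$ so
large that the second factor is at most $X^{\varepsilon/2}$, and then
choose $\delta \leq \varepsilon/(2\sigma)$.
\end{proof}

\begin{lemma}
\label{lemma_martingale}
Let $X_{1}, \ldots, X_{\ell}$ take values in $[0,1]$ and be adapted to a
filtration $(\mathcal{F}_{i})$. The probability that both
$\sum \Ex(X_{i} \mid \mathcal{F}_{i-1}) \geq \Lambda$ and
$\sum X_{i} \leq \Lambda/4$ is at most $\exp(-\Lambda/4)$.
\end{lemma}
\begin{proof}
Since $\exp(-x) \leq 1 - x/2$ on $[0,1]$, the exponential of
$\sum (\Ex(X_{i} \mid \mathcal{F}_{i-1})/2 - X_{i})$ has mean at most $1$.
Apply Markov's inequality.
\end{proof}

\section{A decoupling inequality}
\label{section_decoupling}

The characteristic function of a sum of independent two-valued terms is,
in absolute value, a product of cosines. The terms $g_{j}$ are far from
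independent, since changing one letter changes all the later terms. We
recover a product of cosines when the frequencies are themselves random.

Let $u = (u_{0}, \ldots, u_{v})$ be a random vector in $\Ttt^{v+1}$ with
finitely many values, and write $u_{>j} = (u_{j+1}, \ldots, u_{v})$.
Given $u$, choose $u'_{0}, \ldots, u'_{v}$ independently, where $u'_{j}$
has the conditional distribution of $u_{j}$ given $u_{>j}$. This is known
as a decoupled tangent sequence; see~\cite{PG}. We assume that $(u,u')$
is independent of $s = (s_{1}, \ldots, s_{v})$.

\begin{proposition}
\label{proposition_decoupling}
For every function $\psi$ with $|\psi| \leq 1$,
$$ \left( \Ex_{s} \left| \Ex_{u} \, \psi(u) \,
   e\Big( \sum_{j=0}^{v} g_{j} u_{j} \Big) \right| \right)^{4}
 \leq \Ex \prod_{j=1}^{v} \cos^{2} \big( \pi L_{j} (u_{j} - u'_{j}) \big) . $$
\end{proposition}

The proof is an induction on a tree with a gain at each branching, in the
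spirit of Dolgopyat's method as used by Dyatlov and Jin~\cite{DJ}.

\begin{proof}
For $0 \leq j \leq v$ and a value $z$ of $u_{>j}$, define two functions of
$s$ by
\begin{align*}
X_{z} & = \Ex_{u} \Big( \psi(u) \, e\Big( \sum_{i=0}^{j} g_{i} u_{i} \Big)
          \Bigm| u_{>j} = z \Big) , \\
W_{z} & = \Ex_{u,u'} \Big( \prod_{i=1}^{j} \cos^{2}(\pi L_{i}(u_{i}-u'_{i}))
          \Bigm| u_{>j} = z \Big) .
\end{align*}
Here $X_{z}$ depends only on $s_{1}, \ldots, s_{j}$, and $W_{z}$ only on
the letters below $j$. Also $W_{z} > 0$, since $u' = u$ has positive
probability. We claim that $\Ex_{s} (|X_{z}|^{2} W_{z}^{-1/2}) \leq 1$.

This is clear for $j = 0$. For $j \geq 1$, let $a$ and $b$ range over the
values of $u_{j}$ given $u_{>j} = z$, with probabilities $p_{a}$ and
$p_{b}$. Abbreviate $X_{(a,z)}$ and $W_{(a,z)}$ to $X_{a}$ and $W_{a}$,
and put $\kappa_{ab} = |\cos(\pi L_{j}(a-b))|$. None of these depend on
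$s_{j}$, and
$$ X_{z} = \sum_{a} p_{a} \, e(-s_{j} L_{j} a) X_{a} , \qquad
   W_{z} = \sum_{a,b} p_{a} p_{b} \kappa_{ab}^{2} W_{a} . $$
Averaging over $s_{j}$ and applying the Cauchy--Schwarz inequality gives
\begin{align*}
\Ex_{s_{j}} |X_{z}|^{2}
& \leq \sum_{a,b} p_{a} p_{b} \kappa_{ab} |X_{a}| |X_{b}| \\
& \leq \Big( \sum_{a,b} p_{a} p_{b} \kappa_{ab}^{2} \sqrt{W_{a} W_{b}} \Big)^{1/2}
       \cdot \sum_{a} p_{a} |X_{a}|^{2} W_{a}^{-1/2} .
\end{align*}
The first factor is at most $W_{z}^{1/2}$, because
$2\sqrt{W_{a} W_{b}} \leq W_{a} + W_{b}$. The claim follows by induction.
For $j = v$ the list $z$ is empty, and Cauchy--Schwarz now yields
$(\Ex |X_{z}|)^{2} \leq \Ex (W_{z}^{1/2}) \leq (\Ex W_{z})^{1/2}$.
\end{proof}

Only the indices with $u_{j} \neq u'_{j}$ contribute to the product. There
are many of them when $u$ is spread out.

\begin{lemma}
\label{lemma_spread}
Assume that $m u_{j} = 0$ for all $j$, and that at most $N$ of the $u_{j}$
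are not identically zero. Call a value of $u$ {\em light} if its
probability is at most $\lambda$. The probability that $u$ is light and
differs from $u'$ in at most $B$ coordinates is at most
$\lambda (1+Nm)^{B}$.
\end{lemma}
\begin{proof}
Let $p_{j}(z) = \Pr(u_{j} = z_{j} \mid u_{>j} = z_{>j})$. For a set $T$ of
indices, the probability that $u$ is light and agrees with $u'$ outside
$T$ is at most $\lambda \sum_{z} \prod_{j \notin T} p_{j}(z)$, where $z$
ranges over the values of $u$. Sum over $z_{0}, z_{1}, \ldots$ in this
order. An index in $T$ contributes a factor of at most $m$, and any other
index a factor of at most $1$. It remains to add the bounds
$\lambda m^{|T|}$ over the sets $T$ consisting of at most $B$ of the
non-trivial indices.
\end{proof}

\section{Non-vanishing modulo a prime}
\label{section_prime}

In this section $p$ is a prime, and no constant depends on it.

\begin{proposition}
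\label{proposition_nonzero}
For every $A \geq 1$ there is a $c_{1} > 0$ such that the following holds
for large $N$. Let $J$ be a set of positive integers with
$N^{1/6} \leq |J| \leq N$. Assume that $\tau(j) \leq N$ for all $j \in J$,
and that the non-zero digits of the elements of $J$ occupy at most
$A \log_{2} N$ places in total. Then with probability at least
$1 - \exp(-N^{c_{1}})$ there are at least $|J|^{1/2}$ elements $j \in J$
with $p \nmid L_{j}$.
\end{proposition}

We start with an uncertainty principle, of a kind familiar for
polynomials over $\mathbb{F}_{2}$. A {\em pair on $j$} consists of two
functions $g$ and $G$ from $\{y : y \preceq j\}$ to $\mathbb{F}_{p}$ such
that $G_{x} = \sum_{y \preceq x} \binom{x}{y} g_{y}$ for all $x$. Write
$|g|$ for the size of the support of $g$.

\begin{lemma}
\label{lemma_uncertainty}
If $(g,G)$ is a pair on $j$ and $g_{x} \neq 0$, then
$|g| \cdot |G| \geq \tau(j-x)^{1/2}$.
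\end{lemma}
\begin{proof}
For $j < p$ we prove the stronger bound $|g| \cdot |G| \geq j-x+1$. Let
$a = |g|$ and $x \leq T \leq j$. We claim that $G_{y} \neq 0$ for some $y$
with $T-a < y \leq T$. If $T < a$, this holds since the relation between
$g$ and $G$ is unitriangular. Otherwise, for $0 \leq i < a$,
$$ \frac{G_{T-i}}{(T-i)!} = \sum_{y \leq T} \frac{g_{y}}{y! \, (T-y)!}
   \cdot (T-y)(T-y-1) \cdots (T-y-i+1) . $$
The falling factorials span the polynomials in $y$ of degree less than
$a$, and between $1$ and $a$ of the $g_{y}$ in the sum are non-zero. By
the Vandermonde determinant the sums cannot all vanish. Applying the
claim to $T = x, x+a, x+2a, \ldots$ gives the bound.

In general we use induction on the number of digits. Write
$j = j^{(0)} + p j'$ and $x = x^{(0)} + p x'$. View $g$ and $G$ as
matrices whose rows $g[t]$ and $G[t]$ are indexed by the last digit, and
put $H[t] = \sum_{i} \binom{t}{i} g[i]$. By Lucas' theorem
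$G[t] = Z H[t]$, where $Z$ is the linear map defining pairs on $j'$. By
the first part, one of $g$ and $H$ has at least
$(j^{(0)} - x^{(0)} + 1)^{1/2}$ non-zero entries in column $x'$. Suppose
it is $g$. Since $Z g[t]$ is a linear combination of the rows of $G$, each
such row satisfies
$$ |g[t]| \cdot |G| \geq |g[t]| \cdot |Z g[t]| \geq \tau(j'-x')^{1/2} . $$
If it is $H$, then likewise
$|g| \cdot |G[t]| \geq |H[t]| \cdot |G[t]| \geq \tau(j'-x')^{1/2}$. In
either case, sum over these rows.
\end{proof}

For a positive integer $M$ put $K = 16M^{4}$ and
$V(j) = \{ y \preceq j : \tau(j-y) \leq K \}$.

\begin{lemma}
\label{lemma_alive}
Let $\tau(j) > K$. The probability that at most $M$ elements $y \in V(j)$
satisfy $p \nmid L_{y}$ is at most $\tau(j) 2^{-M}$.
\end{lemma}
\begin{proof}
By~\eqref{equation_forward}, the letters determine a pair $(g,G)$ on $j$.
Each $y \neq 0$ with $p \nmid L_{y}$ contributes $1$ to $|g| + |G|$, and
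the other $y \neq 0$ contribute nothing. By
Lemma~\ref{lemma_uncertainty}, any pair with $|g| + |G| \leq 4M$ has $g$
supported in $V(j)$.

Run through the non-zero $y \preceq j$ outside $V(j)$ in increasing order,
and record $s_{y}$ whenever $p \nmid L_{y}$. The complement of $V(j)$ is
closed downwards under $\preceq$, so at each stage the record determines
$g$ and $G$ at the elements visited. A complete record of length $\ell$
has probability $2^{-\ell}$, and $\ell < \tau(j)$.

Consider the records which occur together with the event in the lemma.
They have $\ell \geq M$. Otherwise
$|g| + |G| \leq 2 + \ell + M \leq 4M$, whereas $g_{0} = 1$ and
$0 \notin V(j)$. Suppose that two different such records of length $\ell$
share their first $\ell - M$ entries. After the common part, each of the
two pairs has at most $2M$ non-zero values. Their difference is thus a
pair with at most $4M$ non-zero values. But its first component is
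non-zero where the records first differ, which is outside $V(j)$. This is
impossible. Hence there are at most $2^{\ell - M}$ such records of each
length $\ell$.
\end{proof}

\begin{lemma}
\label{lemma_restart}
Let $w \geq 0$, and let $Y$ be a set of integers $y$ such that
$w < y \preceq j$ and $\Pr(p \nmid L_{j-y}) \geq \eta$. Conditionally on
$s_{1}, \ldots, s_{w}$,
$$ \Pr(p \nmid L_{j}) \geq \frac{\eta}{2} \cdot
   \Pr(p \nmid L_{y} \text{ for some } y \in Y) . $$
\end{lemma}
\begin{proof}
The event that $y$ is the least element of $Y$ with $p \nmid L_{y}$
depends only on the letters below $y$. These are independent of $s_{y}$
and $L(y,j)$, so Lemma~\ref{lemma_flip} applies.
\end{proof}

\begin{lemma}
\label{lemma_single}
For every $t \geq 0$, the probability that $p \nmid L_{t}$ is at least
$1/\tau(t)$, and also at least
$\lceil \log_{2} (2\tau(t)) \rceil^{-4}/64$.
\end{lemma}
\begin{proof}
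The case $t = 0$ is trivial. For $t \geq 1$ we prove the bound
$1/(\tau(t)-1)$ by induction. By Lemma~\ref{lemma_inversion}, the number
$h_{t} = 1$ is an integer combination of the $U_{i}$ with $i \leq t/2$.
Let $I$ be the largest such $i$ with $p \nmid U_{i}$. The event $I = i$
depends only on the letters above $i$. If $I = 0$ then $p \nmid L_{t}$.
Given $I = i \geq 1$, Lemma~\ref{lemma_flip} and induction show that
$p \nmid L_{t}$ with probability at least $1/(2\tau(i)-2)$. Here
$i \preceq t$ and $i \leq t/2$, so the symmetry $y \mapsto t-y$ gives
$2\tau(i) \leq \tau(t)+1$. This completes the induction.

Now let $M = \lceil \log_{2} (2\tau(t)) \rceil$. If $\tau(t) \leq K$, the
first bound implies the second. Otherwise Lemma~\ref{lemma_alive} and
Lemma~\ref{lemma_restart}, with $w = 0$, $Y = V(t)$ and $\eta = 1/K$, give
the lower bound $1/(4K)$.
\end{proof}

\begin{lemma}
\label{lemma_face}
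Let $j = a+b$, where $p^{f}$ divides $a$ and $0 \leq b < p^{f}$. Assume
$\tau(b) > K$ and $\tau(j) \leq N$, and put
$\eta = \lceil \log_{2} (2N) \rceil^{-4}/64$. The probability that $p$
divides $L_{a+y}$ for all $y \in V(b)$ is at most
$N 2^{-M} + (1-\eta/2)^{M}$.
\end{lemma}
\begin{proof}
Expose the letters in rounds, one for each $y \preceq b$ in increasing
order. Round $y$ exposes the letters $s_{x+y}$ with $x \preceq a$. Modulo
$p$, the value $L_{y}$ is known before this round, $L_{a+y}$ is known
after it, and $L(y,a+y)$ depends only on letters of this round. Call the
round a trial if $y \in V(b)$ and $p \nmid L_{y}$. By
Lemmas~\ref{lemma_flip} and~\ref{lemma_single}, a trial produces
$p \nmid L_{a+y}$ with conditional probability at least $\eta/2$. By
Lemma~\ref{lemma_alive}, there are fewer than $M$ trials with probability
at most $N 2^{-M}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_nonzero}]
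Let $M = \lceil N^{\gamma} \rceil$. By Lemma~\ref{lemma_Rankin} we can fix
$\gamma > 0$ so small that $K \leq N^{1/100}$ and at most $N^{1/100}$
integers $b$ supported on the given places have $\tau(b) \leq K$.

For $j \in J$ and $0 \leq w < j$, say that $j$ is {\em far} from $w$ if
$j = a+b$ as in Lemma~\ref{lemma_face}, with $a + y > w$ for all
$y \in V(b)$. Let $f$ be the highest place where $j$ and $w$ differ. If
$\tau(j \bmod p^{f}) > K$, then $j$ is far, by taking
$b = j \bmod p^{f}$. If $j^{(f)} - w^{(f)} \geq K$, then $j$ is far, by
taking $b = j \bmod p^{f+1}$, since each $y \in V(b)$ has
$y^{(f)} > j^{(f)} - K$. Hence, for a given $w$, at most
$A \log_{2} N \cdot N^{2/100} \leq N^{1/30} - 1$ elements $j > w$ of $J$
are not far from $w$. Starting from $j_{0} = 0$, we can therefore choose
$j_{1} < \cdots < j_{\ell}$ in $J$ greedily, each far from the previous
one, where $\ell = \lfloor |J| N^{-1/30} \rfloor$.

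Let $X_{i}$ be the indicator of $p \nmid L_{j_{i}}$, and let
$\mathcal{F}_{i}$ be generated by $s_{1}, \ldots, s_{j_{i}}$. Apply
Markov's inequality to the conditional probability, given
$\mathcal{F}_{i-1}$, of the event in Lemma~\ref{lemma_face} for $j_{i}$.
Outside an event of probability $2N (N 2^{-M} + (1-\eta/2)^{M})$, all
these conditional probabilities are at most $1/2$. In that case
Lemmas~\ref{lemma_restart} and~\ref{lemma_single} give
$\Ex(X_{i} \mid \mathcal{F}_{i-1}) \geq \eta/4$ for all $i$. Now apply
Lemma~\ref{lemma_martingale} with $\Lambda = \eta\ell/4$, noting that
$\Lambda/4 \geq |J|^{1/2} \geq N^{1/12}$ for large $N$.
\end{proof}

\section{The distance to the nearest integer}
\label{section_distance}

A non-zero residue modulo $m$ may give a cosine as large as
$\cos(\pi/m)$, which is of no use when $m$ is larger than $n$. The next
result replaces the distance $1/m$ by a negative power of $\log m$.

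\begin{proposition}
\label{proposition_distance}
There is an absolute constant $c_{0} > 0$ such that
$\Ex \|L_{t}\theta\| \geq c_{0} t^{-5}$ whenever $t \geq 1$ and
$\|\theta\| \geq 2^{-40t}$.
\end{proposition}

We use that a linear recursion among sufficiently small elements of $\Ttt$
also holds among their real lifts. This idea appears in Konyagin's
work~\cite{Konyagin}; see also~\cite{BV}. For $t \geq 8$ put
$a = \lceil t/4 \rceil$ and $b = \lfloor 3t/4 \rfloor$, so that
$t + a \leq 2b+1$. Let $\varepsilon_{i} = t^{-3}$ for $0 \leq i < a$ and
$\varepsilon_{i} = 2^{-10t}$ for $a \leq i \leq b$.

\begin{lemma}
\label{lemma_lift}
Fix all the letters. If $\|U_{i}\theta\| \leq \varepsilon_{i}$ for all
$0 \leq i \leq b$, then $|L_{t}| \cdot \|\theta\| \leq t^{-3}$.
\end{lemma}
\begin{proof}
Let $D$ be the least common multiple of $1, \ldots, t$. Then
$D \leq 4^{t}$, see~\cite{Hanson}, and $\binom{j}{a}$ divides $D$ for
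$a \leq j \leq t$ by Kummer's theorem. We have
$$ \| h_{j} D \theta \| \leq 2^{-4t} \qquad \text{for } a \leq j \leq t , $$
directly for $j \leq b$ and by Lemma~\ref{lemma_inversion} for $j > b$.
Let $z$ be the real lift of $D\theta$ with $|z| \leq 2^{-4t}$. Suppose that
$a \leq i < t$ and $|h_{j} z| \leq 2^{-4t}$ for all $j > i$.
Then~\eqref{equation_backward} gives
$|h_{i} z| \leq |U_{i} z| \leq 2^{-3t}$, and so
$|h_{i} z| = \|h_{i} D\theta\| \leq 2^{-4t}$. By downward induction,
$|U_{i} z| \leq 2^{-3t}$ for all $a \leq i < t$.

Write $\theta = \rho + x$, where $x = z/D$ is real and $D\rho = 0$ in
$\Ttt$. We claim that
\begin{equation}
U_{i} \rho = 0 \quad \text{and} \quad |U_{i} x| \leq t^{-3}
\qquad \text{for } 0 \leq i \leq b .
\label{equation_lift}
\end{equation}
For $i \geq a$ this holds since
$\|U_{i}\rho\| \leq 2^{-10t} + 2^{-3t} < 1/D$. Let $i < a$ and assume the
claim for $i+1, \ldots, b$. Lemma~\ref{lemma_inversion}, with $i+1$ in
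place of $a$, gives $\binom{t}{i+1} \rho = 0$. Since
$(t-i)\binom{t}{i} = (i+1)\binom{t}{i+1}$, the order of $U_{i}\rho$ is at
most $t$. Deleting the first entry of a permutation shows that
$|L(i,t)| \leq (t-i) |L(i+1,t)|$, and hence $|U_{i}| \leq t |U_{i+1}|$.
Thus $|U_{i} x| \leq t^{-2}$ and
$\|U_{i}\rho\| \leq t^{-3} + t^{-2} < 1/t$. It follows that
$U_{i}\rho = 0$ and $|U_{i} x| = \|U_{i}\theta\| \leq t^{-3}$,
proving~\eqref{equation_lift}.

Finally, Lemma~\ref{lemma_inversion} with $0$ in place of $a$ shows that
$\rho = 0$. The lemma is now the case $i = 0$ of~\eqref{equation_lift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_distance}]
With probability tending to $1$, there are at least $t/10$ positions
$1 < i < t$ with $s_{i-1} = 1$ and $s_{i} = 0$. In a permutation with
this descent set, the smallest entries can be placed at these positions
in any order, so $|L_{t}| \geq \lceil t/10 \rceil !$. Hence there is a
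$t_{0} \geq 8$ such that $\Pr(|L_{t}| \geq 2^{40t}) \geq 1/2$ for
$t \geq t_{0}$. Put $c_{0} = 2^{-41 t_{0}}$. As $L_{t} = 1$ when all the
letters are $0$, we always have
\begin{equation}
\Ex \|L_{t}\theta\| \geq 2^{-t} \|\theta\| .
\label{equation_trivial}
\end{equation}
This settles the case $t < t_{0}$, and we continue by induction.

Let $t \geq t_{0}$, and let $I$ be the largest $i \leq b$ with
$\|U_{i}\theta\| > \varepsilon_{i}$. By Lemma~\ref{lemma_lift} it exists
with probability at least $1/2$. The event $I = i$ and the element
$\theta' = U_{i}\theta$ depend only on the letters above $i$; fix these.
By Lemma~\ref{lemma_flip} it is enough to show that
$\Ex \|L_{i}\theta'\| \geq 4 c_{0} t^{-5}$. If
$\|\theta'\| \geq 2^{-40i}$, then $i \geq 1$ and this follows by
induction, since $(4/3)^{5} > 4$. Otherwise $i < a$ and
$t^{-3} < \|\theta'\| < 2^{-40i}$. Then $2^{i} \leq t$,
and~\eqref{equation_trivial} gives the lower bound $t^{-4}$.
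\end{proof}

\section{The value of $Q_{n}(t)$ at a root of unity}
\label{section_roots}

Let $m \geq 2$ and $\zeta = e(\alpha)$, where $\alpha \in \Ttt$ has order
$m$. Let $R$ be the set of $0 \leq j \leq n$ with
$\binom{n}{j}\alpha \neq 0$, and put $N = |R| = N_{m}(n)$. For a prime
$p$ dividing $m$, let $R_{p}$ consist of those $j$ for which $p$ divides
the order of $\binom{n}{j}\alpha$. Let $k_{p}$ be the number of places at
which some element of $R_{p}$ has a non-zero digit in base $p$.

\begin{theorem}
\label{theorem_general}
For every $A \geq 1$ there are $c > 0$ and $N_{0}$ with the following
property. If $N \geq N_{0}$, $m \leq \exp(N^{c})$ and
$\min(p,N)^{k_{p}} \leq N^{A}$ for every prime $p$ dividing $m$, then
$$ |Q_{n}(\zeta)| \leq 2^{n-1} \exp(-N^{c}) . $$
\end{theorem}

For the rest of this section we assume these hypotheses, with $c$ small
enough and $N$ large enough in terms of $A$. Put
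$r = \lceil \log_{2} m \rceil \leq 3N^{c}$, so that $m$ has at most $r$
prime factors. Call $p$ {\em large} if $p > N^{1/100}$. We have
$k_{p} \leq A \log_{2} N$ for all $p$, and $k_{p} \leq 100A$ for large
$p$. Since $\binom{n}{y}$ divides $\binom{n}{j}\binom{j}{y}$, the set
$R_{p}$ is closed downwards under $\preceq$. In particular
$\tau(j) \leq N$ on $R_{p}$. Thus Proposition~\ref{proposition_nonzero}
applies to any set of at least $N^{1/6}$ positive elements of $R_{p}$.

\begin{lemma}
\label{lemma_type}
Let $j \geq r$, and let $\theta \in \Ttt$ be non-zero with $m\theta = 0$.
There are integers $b, d \geq 0$ with $b + d \leq j$ and a prime $p$ such
that $\theta' = \binom{j}{b}\binom{j-b}{d}\theta$ satisfies one of the
following:
\begin{enumerate}[(I)]
\item $b = r$, $d = 0$, and $p$ divides the order of $\theta'$;
\item $b < r$, $d$ is a power of $p$ dividing $j-b$, and $\theta'$ has
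order $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\binom{j}{r}\theta \neq 0$ we are in case (I). Otherwise there is a
$b < r$ with $\theta_{1} = \binom{j}{b}\theta \neq 0$ and
$\binom{j}{b+1}\theta = 0$. Then $(j-b)\theta_{1} = 0$. Let $d$ be the
least positive integer with $\theta' = \binom{j-b}{d}\theta_{1} \neq 0$,
so that $2 \leq d \leq j-b$. For $0 < x < d$,
$$ \binom{d}{x}\theta' = \binom{j-b-x}{d-x}\binom{j-b}{x}\theta_{1} = 0 . $$
The greatest common divisor of these $\binom{d}{x}$ is $p$ if $d$ is a
power of a prime $p$, and is $1$ otherwise. Hence $d$ is a power of $p$
and $\theta'$ has order $p$. If $d'$ is the largest power of $p$ dividing
$j-b$, then $p \nmid \binom{j-b}{d'}$, so
$\binom{j-b}{d'}\theta_{1} \neq 0$. Thus $d \leq d'$.
\end{proof}

Choose one such triple $(b,d,p)$, call it the {\em type} of $(j,\theta)$,
and put $j' = j-b-d$. In case (II) with $p$ large, an {\em anchor} of $j$
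is a number $j' - r p^{f}$, where $f$ is a place at which the digit of
$j'$ is at least $r$; there may be none. In all other cases the only
anchor is $j'$.

\begin{lemma}
\label{lemma_gain}
Let $y$ be an anchor of $j$, and fix the letters below $y$ so that
$p \nmid L_{y}$. Then $\Ex \|L_{j}\theta\| \geq N^{-1/50}$.
\end{lemma}
\begin{proof}
In case (I) we have $L_{y}\theta' \neq 0$, so
$\|L_{y}\theta'\| \geq 1/m \geq 2^{-r}$. Lemma~\ref{lemma_flip} and
Proposition~\ref{proposition_distance} give the lower bound
$c_{0} r^{-5}/2$.

In case (II) apply Lemma~\ref{lemma_flip} at $j-b$ and then at $j'$. Since
$L(j',j-b) \equiv 1 \bmod p$, we obtain
$$ \Ex \|L_{j}\theta\| \geq \tfrac{1}{4} \, \Ex \| L_{j'} L(j-b,j) \theta' \| . $$
The factor $L(j-b,j)$ is independent of $L_{j'}$ and of the fixed letters.
By Lemma~\ref{lemma_single} it is prime to $p$ with probability at least
$1/r$. Hence $\Ex \|L_{j}\theta\| \geq \Ex \|L_{j'}\theta''\|/(4r)$ for
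some $\theta''$ of order $p$. If $p$ is not large, then $y = j'$ and this
is at least $1/(4rp)$. If $p$ is large, apply Lemma~\ref{lemma_flip} once
more, at $y$. The element $\binom{j'}{y} L_{y}\theta''$ has order $p$, and
by~\eqref{equation_dilation} the factor $L(y,j')$ is distributed as
$L_{r}$ modulo $p$. Proposition~\ref{proposition_distance} gives the lower
bound $c_{0} r^{-6}/8$. All three bounds exceed $N^{-1/50}$.
\end{proof}

\begin{proposition}
\label{proposition_cosines}
Let $J \subseteq R$ with $|J| \geq N^{1/4}$, and for $j \in J$ let
$\theta_{j}$ be a non-zero multiple of $\binom{n}{j}\alpha$. Then
$$ \Ex \prod_{j \in J} \cos^{2}(\pi L_{j}\theta_{j}) \leq \exp(-N^{2c}) . $$
\end{proposition}
\begin{proof}
Discard the elements $j < r$, and let $(b,d,p)$ be the type of
$(j,\theta_{j})$. The order of
$\binom{n}{j}\binom{j}{b}\binom{j-b}{d}\alpha$ is divisible by $p$, and
this product of binomial coefficients is a multiple of both
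$\binom{n}{j'}$ and $\binom{n}{d}$. Hence $d$, $j'$ and all anchors of $j$
lie in $R_{p}$. In particular, there are at most
$r(r+1)(A \log_{2} N + 1)$ types. Choose a subset $J_{1}$ of at least
$N^{1/5}$ elements having the same type $(b,d,p)$.

Given $w \geq 0$, we count the elements $j > w$ of $J_{1}$ that have no
anchor greater than $w$. At most $r$ of them have $j' \leq w$. Indeed,
$j'$ then lies among $b+d$ consecutive integers, and in case (II) it is a
multiple of $d$. The remaining ones occur only in case (II) with $p$
large. Let $f$ be the highest place where $j'$ and $w$ differ. The digits
there must differ by at most $r$, and all lower digits of $j'$ must be
less than $r$. This leaves at most $k_{p} r^{k_{p}}$ possibilities. The
total is at most $r + 100A \cdot r^{100A} \leq N^{1/50} - 1$.

We can therefore greedily choose $\ell = \lceil N^{1/6} \rceil$ elements
$j_{i}$ of $J_{1}$, with anchors $y_{i}$, such that
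$$ 0 < y_{1} < j_{1} < y_{2} < j_{2} < \cdots < y_{\ell} < j_{\ell} . $$
Let $X_{i} = \|L_{j_{i}}\theta_{j_{i}}\|^{2}$. Let $\mathcal{F}_{i-1}$ be
generated by the letters below $y_{i}$, and $\mathcal{F}_{\ell}$ by all
the letters. By Proposition~\ref{proposition_nonzero}, outside an event of
probability $\exp(-N^{c_{1}})$, at least $N^{1/12}$ of the $L_{y_{i}}$ are
prime to $p$. Then Lemma~\ref{lemma_gain} gives
$$ \sum_{i} \Ex(X_{i} \mid \mathcal{F}_{i-1})
   \geq N^{1/12} \cdot N^{-1/25} \geq N^{1/25} . $$
By Lemma~\ref{lemma_martingale} and the inequality
$\cos^{2}(\pi x) \leq \exp(-4\|x\|^{2})$, the expected product is at most
$\exp(-N^{c_{1}}) + 2\exp(-N^{1/25}/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_general}]
Let $v = \lfloor n/2 \rfloor$, define $U_{j}$ and $h_{j}$ with the length
$t = n$, and put
$$ u_{i} = \sum_{j=v+1}^{n} \binom{j}{i} h_{j} \alpha
   \qquad \text{for } 0 \leq i \leq v . $$
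The vector $u$ depends only on the letters above $v$. Since
$\binom{n}{j}$ divides $h_{j}$, each $u_{i}$ is a multiple of
$\binom{n}{i}\alpha$. In the sum~\eqref{equation_L} for $L_{n}$, each
sequence $0, t_{1}, \ldots, t_{k}, n$ has exactly one step from some
$i \leq v$ to some $j > v$. Grouping by this step gives
$L_{n}\alpha = \sum_{i=0}^{v} g_{i} u_{i}$.

Let $\sigma$ be the sign in~\eqref{equation_sign}. Taking real and
imaginary parts,
$$ 2^{1-n} |Q_{n}(\zeta)| = |\Ex \, e(\sigma L_{n}\alpha)|
   \leq |\Ex \, e(L_{n}\alpha)| + |\Ex \, \sigma e(L_{n}\alpha)| . $$
Apply Proposition~\ref{proposition_decoupling} to the first term with
$\psi = 1$, and to the second with
$\psi(u) = \Ex((-1)^{s_{v+1} + \cdots + s_{n-1}} \mid u)$. We get
\begin{equation}
2^{1-n} |Q_{n}(\zeta)| \leq
2 \Big( \Ex \prod_{j=1}^{v} \cos^{2}(\pi L_{j}(u_{j}-u'_{j})) \Big)^{1/4} .
\label{equation_Q}
\end{equation}

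Next we show that $u$ is spread out. Note that $u_{i}$ is the value of
$U_{i}\alpha$ when $s_{1}, \ldots, s_{v}$ are replaced by $0$. By
Lemma~\ref{lemma_inversion} with $a = 0$ and $b = v$, the vector $u$
determines $h_{j}\alpha$ for all $j > v$. By~\eqref{equation_backward} it
also determines $U_{j}\alpha$ for $v < j < n$. As
$h_{j}\alpha = -s_{j} U_{j}\alpha$, it determines $s_{j}$ whenever
$U_{j}\alpha \neq 0$. Thus a value of $u$ for which there are $H$ such
indices $j$ has probability at most $2^{-H}$.

Choose $p$ with $|R_{p}| \geq N/r$. The set $R_{p}$ is symmetric under
$j \mapsto n-j$, so it contains at least $N^{2/3}$ elements $j$ with
$n/2 < j < n$. For these, $p \nmid L(j,n)$ implies $U_{j}\alpha \neq 0$.
Moreover, $L(j,n)$ is $L_{n-j}$ evaluated at the reversed letters
$s_{n-1}, s_{n-2}, \ldots$. By Proposition~\ref{proposition_nonzero}, we
have $H \geq N^{1/3}$ outside an event of probability
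$\exp(-N^{c_{1}})$.

Let $J = \{1 \leq j \leq v : u_{j} \neq u'_{j}\}$, which is a subset of
$R$. Lemma~\ref{lemma_spread} now gives
$$ \Pr(|J| < N^{1/4}) \leq \exp(-N^{c_{1}}) + 2^{-N^{1/3}} (1+Nm)^{N^{1/4}+1}
   \leq \exp(-N^{2c}) . $$
For each value of $(u,u')$ with $|J| \geq N^{1/4}$, apply
Proposition~\ref{proposition_cosines} with
$\theta_{j} = u_{j} - u'_{j}$. Hence the expectation
in~\eqref{equation_Q} is at most $2\exp(-N^{2c})$, and the theorem
follows.
\end{proof}

\section{Residue classes}
\label{section_residues}

\begin{theorem}
\label{theorem_main}
For every $\delta > 0$ there is a $c > 0$ such that the following holds
for all large $n$ and all $2 \leq m \leq \exp(n^{c})$.
\begin{enumerate}[(a)]
\item If $N_{m}(n) \geq n^{\delta}$, then
$|Q_{n}(\zeta)| \leq 2^{n-1} \exp(-n^{2c})$ for every primitive $m$th root
of unity $\zeta$.

\item If $N_{p}(n) \geq n^{\delta}$ for every prime $p$ dividing $m$, then
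inequality~\eqref{equation_main} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N = N_{m}(n) \geq n^{\delta}$. Since $p^{k_{p}-1} \leq n$, we have
$\min(p,N)^{k_{p}} \leq N n \leq N^{1+1/\delta}$. Part (a) follows from
Theorem~\ref{theorem_general}, after multiplying its constant by
$\delta/2$. For (b), Fourier inversion gives
$$ m \cdot a_{m,j} - 2^{n-1}
   = \sum_{\zeta^{m} = 1, \ \zeta \neq 1} \zeta^{-j} Q_{n}(\zeta) . $$
If $\zeta$ has order $m'$ and $p$ divides $m'$, then
$N_{m'}(n) \geq N_{p}(n)$. Thus (a) applies to each term, and
$m \exp(-n^{2c}) \leq \exp(-n^{c})$.
\end{proof}

\begin{remark}
\label{remark_necessary}
{\rm
Conversely, suppose that~\eqref{equation_main} holds for $m$, and hence
for each odd prime $p$ dividing $m$. Whether $p$ divides $L_{n}$ depends
on only $N_{p}(n) - 2$ letters. Thus $a_{p,0}/2^{n-1}$ is an integer
multiple of $2^{2-N_{p}(n)}$, and
$|p \cdot a_{p,0}/2^{n-1} - 1| \geq 2^{2-N_{p}(n)}$. It follows that
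$N_{p}(n) \geq n^{c}$. The same bound shows that the error is at least
$2^{1-n}$. Also,~\eqref{equation_main} fails for $m > 2^{n-1}$, when some
residue class is empty.
}
\end{remark}

The condition in part (b) excludes very few primes.

\begin{corollary}
For every $0 < \varepsilon < 1/2$ there is a $c > 0$ with the following
property. For each large $n$ there is a set $P(n)$ of at most
$n^{\varepsilon}$ primes, none exceeding $n$, such
that~\eqref{equation_main} holds for all $m \leq \exp(n^{c})$ with no
prime factor in $P(n)$. For all but $O(x^{1-\varepsilon})$ integers
$n \leq x$, every prime in $P(n)$ exceeds $n^{1-2\varepsilon}$.
\end{corollary}
\begin{proof}
Take $\delta$ from Lemma~\ref{lemma_Rankin} with $A = 2$, and let $P(n)$
consist of the primes with $N_{p}(n) < n^{\delta}$. These are at most $n$,
since $N_{p}(n) = n+1$ for $p > n$. Distinct bases $p \leq n$ give
distinct lists of digits of $n$, so $|P(n)| \leq n^{\varepsilon}$. By the
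same lemma, a given prime lies in $P(n)$ for at most $x^{\varepsilon}$
integers $n \leq x$. Sum this over $p \leq x^{1-2\varepsilon}$.
\end{proof}

For example, for almost all $n$ the last $\lfloor n^{c}/3 \rfloor$ decimal
digits of $\beta_{n}(S)$ are jointly equidistributed. For a fixed modulus
no power of $n$ is needed in the hypothesis.

\begin{corollary}
Fix $m \geq 2$ and a primitive $m$th root of unity $\zeta$.
\begin{enumerate}[(a)]
\item There is a $c > 0$ such that
$|Q_{n}(\zeta)| \leq 2^{n-1} \exp(-N_{m}(n)^{c})$ whenever $N_{m}(n)$ is
large enough.

\item If $m$ is not a prime power, then $Q_{n}(\zeta) = o(2^{n})$ as $n$
tends to infinity through all the integers.

\item Let $m$ be odd. Along a sequence of integers $n$, all the ratios
$a_{m,j}/2^{n-1}$ tend to $1/m$ if and only if the digit sum of $n$ in
base $p$ tends to infinity for every prime $p$ dividing $m$.
\end{enumerate}
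\end{corollary}
\begin{proof}
Let $p^{a}$ be the largest power of $p$ dividing $m$, and let $n$ have $k$
non-zero digits in base $p$, so that $2^{k} \leq N = N_{m}(n)$. Suppose
that $j^{(f)} \neq 0$ and $n^{(f)} = \cdots = n^{(f+a-1)} = 0$. Adding $j$
and $n-j$ then produces at least $a$ carries, so $j \notin R_{p}$ by
Kummer's theorem. Hence $k_{p} \leq ak$ and
$p^{k_{p}} \leq m^{k} \leq N^{\log_{2} m}$. Part (a) is now
Theorem~\ref{theorem_general} with $A = \log_{2} m$.

If $n$ has digit sum $d$ in base $p$, then
$d+1 \leq N_{p}(n) \leq 2^{d}$. Senge and Straus~\cite{SS} proved that
only finitely many integers have digit sums below a given bound in two
multiplicatively independent bases. So $N_{m}(n) \to \infty$ when $m$ has
two distinct prime factors, which gives (b). Part (c) follows from (a) by
Fourier inversion, and from the lower bound in
Remark~\ref{remark_necessary}.
\end{proof}

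The range of moduli in Theorem~\ref{theorem_main} is wide enough to count
prime factors.

\begin{corollary}
Let $\gamma > 0$ be sufficiently small, and let $\omega(S)$ be the number
of primes $p$ with $n < p \leq \exp(n^{\gamma})$ that divide
$\beta_{n}(S)$. For a uniformly random $S \subseteq [n-1]$, the
distribution of $(\omega(S) - \gamma \log n)/\sqrt{\gamma \log n}$ tends
to the standard normal distribution.
\end{corollary}
\begin{proof}
We use the method of moments as in~\cite{Billingsley}. Let $\gamma$ be
less than the constant $c$ of Theorem~\ref{theorem_main} for $\delta = 1$.
Let $Y$ be a sum of independent indicators with means $1/p$, one for each
prime in the range. By Mertens' theorem, its mean and variance are
$\gamma \log n + O(\log\log n)$, so its normalized moments tend to those
of the normal distribution. For fixed $k$ and large $n$,
Theorem~\ref{theorem_main}(b) applies to every product of at most $k$ of
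these primes. Expanding the $k$th power gives
$\Ex \, \omega^{k} = (1 + O(\exp(-n^{c}))) \, \Ex Y^{k}$. As
$\Ex Y^{k} = O((\log n)^{k})$, the normalized moments of $\omega$ and $Y$
have the same limits.
\end{proof}

Since $\beta_{n}(S) \leq n!$, it follows that almost all descent set
statistics have at least $(\gamma - o(1)) \log\log \beta_{n}(S)$ distinct
prime factors. This is the order of magnitude for a typical integer of the
same size.

\section{Concluding remarks}

The exponent $c$ produced by our proof is small, and we have not tried to
optimize it. Does equidistribution hold modulo all primes
$n < p \leq \exp(n^{1-\varepsilon})$?

Theorem~\ref{theorem_main} says that $Q_{n}(\zeta)/Q_{n}(1)$ is usually
close to zero, but it does not decide when it equals zero. In particular,
it does not address the observation in~\cite{CEPR} that all the cyclotomic
factors found so far have even index.

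Is $\alpha \cdot \beta_{n}(S)$ equidistributed modulo $1$ for
$\alpha = \sqrt{2}$? Propositions~\ref{proposition_decoupling}
and~\ref{proposition_distance} hold for arbitrary elements of $\Ttt$. A
main obstacle is Lemma~\ref{lemma_spread}, which needs each coordinate to
take few values.

Finally, the signed descent set statistics are all odd~\cite{CEPR}. Does
Theorem~\ref{theorem_main}(b) hold for them when $m$ is odd?

\end{document}
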